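# Sharp Sample Size Formulas and Minimax Tests for Two-Stage Randomized Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint hypotheses in two-stage randomized experiments are usually tested with a Wald statistic based on a conservative covariance estimator. Jiang, Imai and Malani (2023) derived a sample size formula for this test. We show that their formula can fail to deliver its nominal power, and we replace it with a formula that is valid for every contrast and sharp for direct and spillover effects. For direct effects, we then construct a valid test with a smaller critical value. With large clusters, this test saves one degree of freedom, needs fewer clusters than even the original formula prescribes, and is minimax among all asymptotically valid tests. We also prove that the original formula is the minimax sample size when direct effects are constant within clusters, and that no test attains it in general. The proofs rest on a new extremal inequality for noncentral Gaussian quadratic forms.

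**Keywords:** experimental design, minimax testing, partial interference, quadratic forms, statistical power

## 1 Introduction

When units in a cluster affect one another, researchers often randomize twice. They assign each cluster to one of $m$ treatment assignment mechanisms and then assign units to treatment according to that mechanism (Hudgens and Halloran, 2008). Clusters are expensive, so a basic planning question is how many are needed.

Jiang, Imai and Malani (2023), henceforth JIM, address this question under the randomization-based framework. For a hypothesis with $k$ restrictions, their general sample size formula (Theorem 6 of the arXiv version) treats the Wald statistic as noncentral $\chi^2$ with $k$ degrees of freedom. They argue that this is safe because the covariance estimator is conservative.

We make three contributions. First, we show that the formula can be too small when $k\ge2$, and we find the sharp replacement. The least favorable distribution has $k-1$ degrees of freedom for direct effects and $\max(k-2,1)$ for spillover effects. This result does not require stratified interference. Second, we show that the same loss of variability occurs under the null hypothesis of no direct effect, and we use it to lower the critical value. Third, we prove lower bounds that apply to every test. They show that the new test uses the smallest possible number of clusters in two classes of populations.

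The closest related work is Branson, Li and Ding (2024). They study a scalar effect in two-arm experiments and show that ignoring effect heterogeneity gives a conservative sample size when the target power is at least one half. Our results show that this conclusion does not extend to joint tests. Baird et al. (2018) study power under a super population model. Zhao and Ding (2022), Liu (2023), He and Tchetgen Tchetgen (2026), and Liu, Shaikh and Zhong (2026) develop inference for split-plot and two-stage designs, and Aronow, Green and Lee (2014) give sharp variance bounds for a scalar effect. We are not aware of an earlier worst-case or minimax sample size for joint tests in these designs.

Our proofs borrow from Bock et al. (1987), Székely and Bakirov (2003), and Roosta-Khorasani and Székely (2015) the idea of comparing weighted sums of gamma variables by locating a mode; see also Hallman (2024). Those comparisons concern central distributions. Yu (2011) bounds the mode of an unweighted noncentral $\chi^2$ variable. We need a bound that allows both unequal weights and noncentrality.

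Section 2 gives an example, and Section 3 describes the design. Section 4 presents the results, Section 5 illustrates them numerically, and Section 6 concludes. The appendix contains all proofs.

## 2 A Motivating Example

Suppose that each of two mechanisms receives half of the $J$ clusters and that all control outcomes are zero. In cluster $j$, treated outcomes equal $\mu+g_j$ under the first mechanism and $\mu-g_j$ under the second, where half of the $g_j$ equal $1$ and half equal $-1$.

Let $\bar g$ be the mean of $g_j$ over the clusters assigned to the first mechanism. Both estimated direct effects equal $\mu+\bar g$, and $\sqrt J\bar g$ is asymptotically standard normal. Hence the Wald statistic is asymptotically $\chi^2_1(J\mu^2)$, although it is compared with a $\chi^2_2$ quantile. For level $0.05$ and power $0.8$, JIM's formula prescribes $J\mu^2=9.63$. The resulting power tends to $0.744$ as $\mu\to0$.

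JIM's proof compares the coordinates of the statistic one at a time, letting $J\to\infty$ with the effect fixed. At the prescribed sample size, however, $J\mu^2$ is bounded. Reducing the variance in a direction that carries no signal then reduces the power.

## 3 Experimental Design and Causal Quantities of Interest

### 3.1 Assumptions

Cluster $j=1,\ldots,J$ has $n_j$ units and receives mechanism $A_j\in\{1,\ldots,m\}$, where $m\ge2$. Its $i$-th unit has treatment $Z_{ij}\in\{0,1\}$ and outcome $Y_{ij}$. Potential outcomes are fixed.

**Assumption 1 (Two-Stage Randomization).** The mechanisms are completely randomized, with $J_a$ clusters receiving mechanism $a$. Given the mechanisms, treatments are completely randomized within each cluster, independently across clusters. The number $n_{jz}\ge1$ of units in condition $z$ is determined by $j$ and $A_j$.

**Assumption 2 (Partial Interference).** Outcomes in a cluster depend only on the treatments in that cluster.

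The next assumption is used only in Sections 4.4 and 4.5.

**Assumption 3 (Stratified Interference).** A unit's outcome depends only on its own treatment and the number treated in its cluster, so it can be written as $Y_{ij}(z,a)$.

### 3.2 Direct and spillover effects

Let $\widehat Y_j(z)$ be the mean outcome in condition $z$ in cluster $j$. Let $U_j(a)$ have the distribution of $(\widehat Y_j(1),\widehat Y_j(0))^\top$ given $A_j=a$. Stack the means $\mathbb E\,U_j(a)$ into $\overline Y_j\in\mathbb R^{2m}$, and let $\overline Y=J^{-1}\sum_j\overline Y_j$, with entries $\overline Y(z,a)$.

We test $H_0:C\overline Y=0$, where $C=(C^{(1)},\ldots,C^{(m)})$ has full row rank $k$ and each block has two columns. Define
$$d=\max_a\operatorname{rank}C^{(a)}\le2 .$$
The direct effects $\overline Y(1,a)-\overline Y(0,a)$ have $k=m$ and $d=1$. The spillover effects $\overline Y(z,a)-\overline Y(z,a+1)$, $z=0,1$, have $k=2m-2$ and $d=2$.

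### 3.3 Estimation

Let $\widehat Y$ stack the sample means of $(\widehat Y_j(1),\widehat Y_j(0))^\top$ within mechanisms. Let $\widehat D$ be block diagonal, with $a$-th block equal to $J/J_a$ times the corresponding sample covariance matrix. The Wald statistic is
$$T=J(C\widehat Y)^\top(C\widehat DC^\top)^{-1}C\widehat Y .$$
We consider sequences of populations with $J\to\infty$ and with $m$ and $C$ fixed.

**Condition 1.** For all $z$ and $a$:

(a) $J_a/J\to q_a\in(0,1)$, and $\overline Y$ is bounded.

(b) The covariance matrix of $\overline Y_1,\ldots,\overline Y_J$ tends to $S$, with $2\times2$ blocks $S_{aa'}$, and $J^{-1}\sum_j\operatorname{cov}\{U_j(a)\}\to W_a$.

(c) $J^{-2}\sum_j\mathbb E\{n_{jz}^{-1}\sum_iY_{ij}^4\,\mathbf 1(Z_{ij}=z)\mid A_j=a\}\to0$.

(d) $M=CVC^\top$ is positive definite, where $V=\operatorname{diag}(V_a/q_a)$ and $V_a=S_{aa}+W_a$.

The matrix $V$ is the limit of $\mathbb E(\widehat D)$, which is the input to JIM's formula.

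## 4 A General Methodology for Power Analysis

We fix a level $0<\alpha\le0.1$ and a power $1-\beta$ with $0<\beta\le1/4$. For an effect $x=C\overline Y$, let $\Delta=x^\top M^{-1}x$.

We call a constant $s^2$ *sufficient* for a test if its power has limit inferior at least $1-\beta$ along every sequence satisfying Condition 1 with $\liminf J\Delta\ge s^2$. This is the precise meaning of a sample size formula $J\ge s^2/\Delta$.

For real $\nu\ge1$, define the sum of independent variables
$$L_\nu(s^2)=\chi^2_{\lfloor\nu\rfloor}(s^2)+(\nu-\lfloor\nu\rfloor)\chi^2_1 ,$$
where $s^2$ is the noncentrality parameter. It is stochastically increasing in $\nu$ and $s^2$. Let $t_\nu$ be the $1-\alpha$ quantile of $L_\nu(0)$. For $t\ge t_\nu$, let $s^2(t,\nu)$ solve $\Pr\{L_\nu(s^2)>t\}=1-\beta$, and write $s_\nu^2=s^2(t_\nu,\nu)$.

In this notation, the Wald test rejects when $T>t_k$, and JIM's formula is $J\ge s_k^2/\Delta$.

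### 4.1 Asymptotic distribution of the test statistic

Let $G$ be a standard normal vector in $\mathbb R^k$, and define
$$B=M^{-1/2}CSC^\top M^{-1/2},\qquad \Sigma=I_k-B .$$

**Theorem 1 (Limit Distribution and Trace Bound).** *Under Assumptions 1–2 and Condition 1, $0\preceq\Sigma\preceq I_k$ and $\operatorname{tr}\Sigma\ge k-d$. If $\sqrt JM^{-1/2}x\to\delta$, then $T$ converges in distribution to $\|\delta+\Sigma^{1/2}G\|^2$. If $J\Delta\to\infty$, then $T\to\infty$ in probability.*

The limit distribution is known under stratified interference (JIM; Zhao and Ding, 2022). The point we exploit is the trace bound. However many mechanisms there are, the conservativeness of $\widehat D$ amounts to at most $d$ degrees of freedom.

### 4.2 Least favorable distributions

The matrix $\Sigma$ is not identified. The following theorem finds its worst case.

**Theorem 2 (Extremal Quadratic Forms).** *Let $0\preceq\Sigma\preceq I_k$, $\|\delta\|\ge s$, and $t>0$. The inequality*
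$$\Pr\{\|\delta+\Sigma^{1/2}G\|^2>t\}\ \ge\ \Pr\{L_\nu(s^2)>t\}\tag{1}$$
*holds in each of the following cases:*

*(a) $\nu=1$ and $t\le s^2-1$;*

*(b) $k=2$, $1\le\nu\le\operatorname{tr}\Sigma$, and $t\le s^2+\nu-2$;*

*(c) $\max(2,k-2)\le\nu\le\operatorname{tr}\Sigma$ and $t\le s^2+\nu-4$.*

*Moreover, if $k\ge2$, $\nu=\operatorname{tr}\Sigma\ge k-1$, and $t\ge\nu(k+2)/k$, then*
$$\Pr\{\|\Sigma^{1/2}G\|^2>t\}\ \le\ \Pr\{L_\nu(0)>t\}.\tag{2}$$

Thus, for a given trace, the same eigenvalues are least favorable for power and for size. Inequality (2) is a variant of a result of Bock et al. (1987), and inequality (1) is the new ingredient. The upper limits on $t$ are only a constant below the mean $s^2+\nu$. We show in the appendix that they hold throughout our range of $\alpha$ and $\beta$.

### 4.3 Sample size formula

**Theorem 3 (Sharp General Sample Size Formula).** *Under Assumptions 1–2 and Condition 1, the Wald test has asymptotic power at least $1-\beta$ if*
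$$J\ \ge\ \frac{s^2\big(t_k,\ \max(k-d,1)\big)}{x^\top M^{-1}x}.\tag{3}$$
*No smaller constant is sufficient in either of the following cases:*

*(a) direct effects, for any design and any value of $M$;*

*(b) spillover effects, for any design with $\max_aq_a\le1/2$ and any positive definite common value $V_1=\cdots=V_m$.*

Formula (3) needs the same inputs as JIM's formula. The two agree when $k=1$, which covers the marginal direct effect. For every $k\ge2$, the constant in (3) is strictly larger than $s_k^2$.

### 4.4 A calibrated test for direct effects

We now consider direct effects under Assumption 3, with all $n_{jz}\ge2$. Let $v_a=(1,-1)V_a(1,-1)^\top$ and $w_a=(1,-1)W_a(1,-1)^\top$. Then $M=\operatorname{diag}(v_a/q_a)$ and $B_{aa}=q_a(1-w_a/v_a)$, so
$$\nu:=\operatorname{tr}\Sigma=m-1+\sum_aq_a\frac{w_a}{v_a}.$$
This trace does not depend on the unidentified correlations between mechanisms, and we can estimate an upper bound for it.

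Let $\widehat v_a$ be the sample variance of $\widehat Y_j(1)-\widehat Y_j(0)$ under mechanism $a$. Let $\widehat w_a$ be the sample mean, under the same mechanism, of
$$\omega_j=\widehat\sigma_j^2(1)/n_{j1}+\widehat\sigma_j^2(0)/n_{j0},$$
where $\widehat\sigma_j^2(z)$ is the sample variance in condition $z$ of cluster $j$. The *calibrated test* rejects when
$$T>t_{\widehat\nu},\qquad \widehat\nu=m-1+\sum_a\frac{J_a}{J}\min\Big(1,\frac{\widehat w_a}{\widehat v_a}\Big).$$
Apart from the truncation, $\widehat\nu$ is the sum over $a$ of the ratio of Hudgens and Halloran's variance estimator to JIM's. JIM note that the former cannot be substituted into a joint covariance estimator. Here it determines the critical value instead. Since $\widehat\nu\le m$, the calibrated test rejects whenever the Wald test does.

For direct effects, we add to Condition 1 that $J^{-1}\sum_j\mathbb E(\omega_j\mid A_j=a)$ has a limit $\bar w_a$. By Neyman's variance formula, $\bar w_a\ge w_a$, with equality if unit-level direct effects are constant within clusters. Define
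$$\bar\nu=m-1+\sum_aq_a\min(1,\bar w_a/v_a)\ \ge\ \nu .$$

**Theorem 4 (Validity and Sample Size of the Calibrated Test).** *Under Assumptions 1–3 and Condition 1, the calibrated test has asymptotic size at most $\alpha$. Its asymptotic power is at least $1-\beta$ if*
$$J\ \ge\ s^2(t_{\bar\nu},\nu)/\Delta .$$
*If $B$ has rank at most one, this constant cannot be lowered. If also $\bar\nu=\nu$, the size tends to $\alpha$.*

Suppose that outcomes are bounded and $\min_{j,z}n_{jz}\to\infty$. Then $\bar w_a=0$ and $\bar\nu=\nu=m-1$, so we may compare $T$ with a $\chi^2_{m-1}$ quantile. In this regime, Condition 1(d) requires direct effects to vary across clusters.

### 4.5 Optimality among all tests

Fix a sequence of designs and the matrix $M$. We call $s^2$ *attainable* on a class of population sequences if, on that class, it is sufficient for some test of asymptotic size at most $\alpha$. The test may be any randomized function of the assignments and observed outcomes, and it may use $M$. All classes below are restricted by Assumptions 1–3 and Condition 1.

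**Theorem 5 (Minimax Number of Clusters).**

*(a) For direct effects, on the class with $\bar w_a=0$ for all $a$, the smallest attainable constant is $s^2_{m-1}$. The calibrated test attains it.*

*(b) Suppose that all clusters have a fixed size $n$ and that mechanism $a$ treats $np_a$ units. For direct effects, on the class with $\bar w_a=w_a$ for all $a$, the smallest attainable constant is $s_m^2$. The calibrated test attains it.*

*(c) In the design of (b), $s_m^2$ is not attainable on the class of all populations. For spillover effects in any design, $s^2_{2m-2}$ is not attainable on the class with a given positive definite value of $V_1=\cdots=V_m$.*

Part (a) shows that with large clusters one can do strictly better than JIM's formula, and by exactly how much. Part (b) identifies a setting in which their formula is optimal, provided that the critical value is calibrated. Part (c) shows that in general no choice of test can rescue it.

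## 5 Numerical Illustration

Table 1 evaluates the constants for $\alpha=0.05$ and $\beta=0.2$. Dividing a constant by $\Delta$ gives the number of clusters. The spillover rows are sharp in the setting of Theorem 3(b).

**Table 1.** Sample size constants and worst-case asymptotic power.

| Hypothesis | $m$ | JIM's constant | Worst-case Wald power at that constant | Sharp Wald constant | Minimax constant, large clusters |
|---|---|---|---|---|---|
| Direct | 2 | 9.63 | 0.744 | 10.82 | 7.85 |
| Direct | 3 | 10.90 | 0.750 | 12.07 | 9.63 |
| Direct | 4 | 11.94 | 0.754 | 13.09 | 10.90 |
| Spillover | 2 | 9.63 | 0.744 | 10.82 | – |
| Spillover | 3 | 11.94 | 0.702 | 14.24 | – |
| Spillover | 4 | 13.62 | 0.713 | 15.89 | – |

With three mechanisms, as in the health insurance study analyzed by JIM, the Wald constant rises by 11% for direct effects and by 19% for spillover effects. With large clusters and $m=2,3,4$, the calibrated test needs 27%, 20% and 17% fewer clusters than the Wald test needs for the same guarantee.

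## 6 Concluding Remarks

We have found the sharp sample size for the Wald test and, in two classes of populations, the minimax sample size for direct effects over all tests. The results are asymptotic in the number of clusters. We have not found the exact minimax constant in the two settings of Theorem 5(c). It lies between $s_k^2$ and the constant in (3), and determining it remains open.

## References

Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. *Ann. Statist.* 42, 850–871.

Baird, S., Bohren, J. A., McIntosh, C. and Özler, B. (2018). Optimal design of experiments in the presence of interference. *Rev. Econ. Stat.* 100, 844–860.

Bock, M. E., Diaconis, P., Huffer, F. W. and Perlman, M. D. (1987). Inequalities for linear combinations of gamma random variables. *Canad. J. Statist.* 15, 387–395.

Branson, Z., Li, X. and Ding, P. (2024). Power and sample size calculations for rerandomization. *Biometrika* 111; arXiv:2201.02486.

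Hallman, E. (2024). Extremal bounds for Gaussian trace estimation. arXiv:2411.15454.

He, Y. and Tchetgen Tchetgen, E. J. (2026). A general exposure-mapping-agnostic framework for causal inference under interference. arXiv:2607.04644.

Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. *J. Amer. Statist. Assoc.* 103, 832–842.

Jiang, Z., Imai, K. and Malani, A. (2023). Statistical inference and power analysis for direct and spillover effects in two-stage randomized experiments. *Biometrics* 79; arXiv:2011.07677.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *J. Amer. Statist. Assoc.* 112, 1759–1769.

Liu, J. (2023). Inference for two-stage experiments under covariate-adaptive randomization. arXiv:2301.09016.

Liu, J., Shaikh, A. M. and Zhong, L. (2026). Randomization tests in randomized saturation designs. arXiv:2607.04257.

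Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 335–343.

Roosta-Khorasani, F. and Székely, G. J. (2015). Schur properties of convolutions of gamma random variables. *Metrika* 78; arXiv:1601.04731.

Székely, G. J. and Bakirov, N. K. (2003). Extremal probabilities for Gaussian quadratic forms. *Probab. Theory Related Fields* 126, 184–202.

Yu, Y. (2011). The shape of the noncentral chi-square density. arXiv:1106.5241.

Zhao, A. and Ding, P. (2022). Reconciling design-based and model-based causal inferences for split-plot experiments. *Ann. Statist.* 50; arXiv:2105.01184.

# Supplementary Appendix

Section S1 gives three lemmas on quadratic forms, and Section S2 proves the theorems.

## S1 Lemmas on Gaussian Quadratic Forms

A *form* is a variable $Q=\sum_{i=1}^n(\delta_i+\sqrt{\lambda_i}G_i)^2$ with weights $\lambda_i>0$ and independent standard normal $G_i$. Let $F$ and $f$ be its distribution function and density. In polar coordinates, $f(y)$ is $y^{n/2-1}$ times a smooth positive function on $[0,\infty)$. Hence, if $n\ge3$, then $f(0)=0$ and $f'>0$ near zero.

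Let $R$ and $R'$ be $\chi^2_2$ variables, independent of each other and of $Q$. Write $f_\lambda$ and $f_{\lambda\mu}$ for the densities of the forms $Q+\lambda R$ and $Q+\lambda R+\mu R'$. The Laplace transform of $Q$ is
$$\prod_i(1+2\lambda_iz)^{-1/2}\exp\{-z\delta_i^2/(1+2\lambda_iz)\},$$
and adding $\lambda R$ divides it by $1+2\lambda z$. Comparing transforms gives
$$f-f_\lambda=2\lambda f_\lambda',\qquad f_\mu-f_\lambda=2(\lambda-\mu)f'_{\lambda\mu},\tag{S1}$$
$$\frac{\partial F}{\partial(\delta_i^2)}=-f_{\lambda_i},\qquad \frac{\partial F}{\partial\lambda_i}=-f_{\lambda_i}+2\delta_i^2f'_{\lambda_i\lambda_i},\tag{S2}$$
$$yf(y)=\sum_i\{\lambda_if_{\lambda_i}(y)+\delta_i^2f_{\lambda_i\lambda_i}(y)\}.\tag{S3}$$

**Lemma S1.** *If all weights of $Q$ are at most one, then $Q+R$ has a log-concave density.*

*Proof.* Let $\varphi$ be the density of the vector $(\delta_i+\sqrt{\lambda_i}G_i)_i$. The density of $Q+R$ at $y$ is
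$$\tfrac12e^{-y/2}\int\mathbf 1(\|u\|^2\le y)\,e^{\|u\|^2/2}\varphi(u)\,du .$$
The integrand is log-concave in $(u,y)$, and marginals of log-concave functions are log-concave (Prékopa, 1973). ∎

**Lemma S2 (Location of the Mode).** *Let $n\ge3$, and let $\lambda_1$ be the largest weight.*

*(a) If $Q=Q_0+\lambda_1R$ for a form $Q_0$, then $f'\ge0$ on $(0,\mathbb EQ-4\lambda_1]$.*

*(b) Suppose $\lambda_1=1$ and $\delta_i=0$ for $i\ge2$. If another weight equals one, then $f'\ge0$ on $(0,\mathbb EQ-4]$. If three other weights are at least $1/3$, then $f'\ge0$ on $(0,\mathbb EQ-9/2]$.*

*(c) If $\delta=0$, then $f'\le0$ on $[(1-2/n)\mathbb EQ,\infty)$.*

*Proof.* Rescale so that $\lambda_1=1$. In (a) and (b), let $y_0$ be the first positive zero of $f'$. In (c), let $y_0$ be the mode; sums of independent gamma variables are unimodal (Székely and Bakirov, 2003; Roosta-Khorasani and Székely, 2015). In all cases, $p(u)=f'(y_0-u)/f(y_0)$ is a probability density on $(0,y_0)$.

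Evaluating all functions at $y_0$, put
$$\epsilon_i=\frac{f-f_{\lambda_i}}{f},\qquad \eta_i=\frac{f_{\lambda_i}-f_{\lambda_i\lambda_i}}{f},\qquad \kappa=\sum_i\epsilon_i .$$
By (S1), $\epsilon_i=\int p(u)e^{-u/(2\lambda_i)}du$. Thus $\epsilon_i$ increases with $\lambda_i$, and Jensen's inequality gives
$$\epsilon_1^{1/\lambda_i}\le\epsilon_i\le\epsilon_1<1 .\tag{S4}$$
Evaluate (S3) and its derivative at $y_0$, using (S1) and $f'(y_0)=0$. This gives
$$\mathbb EQ-y_0=\sum_i\lambda_i\epsilon_i+\sum_i\delta_i^2(\epsilon_i+\eta_i),\qquad \kappa+\sum_i\frac{\delta_i^2\eta_i}{\lambda_i}=2 .\tag{S5}$$

In (c), $\kappa=2$. Chebyshev's sum inequality then gives $\mathbb EQ-y_0\ge2\mathbb EQ/n$, as required.

In (a) and (b), Lemma S1 shows that $f_{\lambda_i}$ is log-concave whenever $\delta_i\ne0$. For such $i$, the ratio $f'_{\lambda_i}/f_{\lambda_i}$ is nonincreasing, so
$$f'_{\lambda_i\lambda_i}(y_0)=\mathbb Ef'_{\lambda_i}(y_0-\lambda_iR)\ \ge\ \frac{f'_{\lambda_i}(y_0)}{f_{\lambda_i}(y_0)}\,f_{\lambda_i\lambda_i}(y_0).$$
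By (S1), this is equivalent to $f_{\lambda_i\lambda_i}/f\le(f_{\lambda_i}/f)^2$. Hence
$$\eta_i\ge\epsilon_i(1-\epsilon_i)\ge\epsilon_i(1-\epsilon_1).$$
The second identity in (S5) gives $\sum_i\delta_i^2\eta_i\le2-\kappa$. The first then gives
$$\mathbb EQ-y_0\ \le\ \kappa+(2-\kappa)+\frac{2-\kappa}{1-\epsilon_1}\ =\ 2+\frac{2-\kappa}{1-\epsilon_1}.$$

If two weights equal one, then $\kappa\ge2\epsilon_1$ and the right side is at most $4$. If three other weights are at least $1/3$, then $\kappa\ge\epsilon_1+3\epsilon_1^3$ by (S4). The right side is then at most $9/2$, because $3\epsilon_1^3+\frac14+\frac14\ge\frac32\epsilon_1$ by the arithmetic–geometric mean inequality. ∎

**Lemma S3 (Range of Levels and Powers).** *Let $\alpha\le0.1$, $\beta\le1/4$, and $t\ge t_\nu$. If $\nu\ge2$, then $t_\nu\ge\nu+2.6$ and $t\le s^2(t,\nu)+\nu-4$. If $1\le\nu<2$, then $t\le s^2(t,\nu)+\nu-2$.*

*Proof.* Let $H(\nu,s^2,y)=\Pr\{L_\nu(s^2)\le s^2+\nu+y\}$ and $\lambda=\nu-\lfloor\nu\rfloor$. Apply (S1) and (S2) to $Q=L_\nu(s^2)$. With both densities evaluated at $s^2+\nu+y$, we obtain
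$$\partial H/\partial\nu=2\lambda f_\lambda'\quad(\lambda>0),\qquad \partial H/\partial(s^2)=2f_1' .$$
Lemma S2 now gives three monotonicity properties:

- By part (c), $H(\nu,0,2.6)$ is nonincreasing in $\nu$.
- By part (b), $H(\nu,s^2,-4)$ is nondecreasing in $\nu\ge2$.
- By part (a), $H(2,s^2,y)$ is nondecreasing in $s^2$ when $y\le-2$.

Let $\nu\ge2$. Then $H(\nu,0,2.6)\le1-e^{-2.3}<0.9$, so $t_\nu\ge\nu+2.6$. At $s^2=t-\nu+4\ge6.6$,
$$\Pr\{L_\nu(s^2)\le t\}\ge H(2,6.6,-4)=\Pr\{\chi^2_2(6.6)\le4.6\}>0.259>\beta .$$
Hence $s^2(t,\nu)>t-\nu+4$.

Let $\nu<2$. Then $t\ge t_1>2.7$. At $s^2=t-\nu+2\le t+1$,
$$\Pr\{L_\nu(s^2)\le t\}\ge H(2,t+1,-3)\ge\Pr\{\chi^2_2(3.7)\le2.7\}>0.28>\beta .$$
Hence $s^2(t,\nu)>t-\nu+2$.

Both numerical bounds follow by summing the first eight terms of $\Pr\{\chi^2_2(2u)\le2y\}=\sum_{l\ge0}\Pr(N_u=l)\Pr(N_y>l)$, where $N_u$ is Poisson with mean $u$. ∎

## S2 Proofs of the Theorems

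### S2.1 Proof of Theorem 1

We use the following result of Li and Ding (2017, Theorem 5 and Proposition 3). Consider a completely randomized experiment with $J$ units and vector outcomes. Suppose that the group proportions tend to $q_a>0$, that the covariance matrix of the stacked potential outcomes tends to $\Gamma$, and that the largest squared deviation from the mean is $o(J)$. Then $\sqrt J$ times the error of the stacked sample means tends to $N\{0,\operatorname{diag}(\Gamma_{aa}/q_a)-\Gamma\}$, and the sample covariance matrices tend in probability to $\Gamma_{aa}$.

Draw the second-stage assignments in advance, independently for all pairs $(j,a)$. Stack the resulting $U_j(a)$ into $U_j$, with average $\overline U$, and let $W=\operatorname{diag}(W_a)$. Condition 1(c) gives $J^{-2}\sum_j\mathbb E\|U_j\|^4\to0$. Therefore, in probability, $\max_j\|U_j\|^2/J\to0$ and the covariance matrix of the $U_j$ tends to $S+W$. Lyapunov's theorem gives $\sqrt J(\overline U-\overline Y)\to N(0,W)$.

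Apply the cited result conditionally on the $U_j$, along almost surely convergent subsequences. It gives $\widehat D\to V$ in probability and the conditional limit $\sqrt J(\widehat Y-\overline U)\to N(0,V-S-W)$. Multiplying characteristic functions yields $\sqrt J(\widehat Y-\overline Y)\to N(0,V-S)$. The statements about $T$ follow, as does $0\preceq\Sigma\preceq I_k$.

For the trace bound, let $M_a=C^{(a)}V_aC^{(a)\top}$, so that $M=\sum_aM_a/q_a$. Let $(\zeta_1,\ldots,\zeta_m)\sim N(0,S)$ and $y_a=C^{(a)}\zeta_a$. Since $S_{aa}\preceq V_a$, the vector $y_a$ lies in the range of $M_a$ and has covariance matrix at most $M_a$. For any vector $g$, the Cauchy–Schwarz inequality gives
$$\Big(g^\top\sum_ay_a\Big)^2\le(g^\top Mg)\sum_aq_a\,y_a^\top M_a^+y_a ,$$
where $M_a^+$ is the pseudoinverse. Taking $g=M^{-1}\sum_ay_a$ and then expectations, we obtain
$$\operatorname{tr}B=\mathbb E\Big\|M^{-1/2}\sum_ay_a\Big\|^2\le\sum_aq_a\operatorname{rank}M_a\le d .\qquad∎$$

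### S2.2 Proof of Theorem 2

By monotonicity of $L_\nu(s^2)$, we may assume $\|\delta\|=s$.

*Case (a).* Projecting on $\delta$ bounds the quadratic form below by $(s+\sigma G_1)^2$ for some $\sigma\in[0,1]$. Let $r=\sqrt t<s$. Differentiation shows that $\Pr(|s+\sigma G_1|\le r)$ is nondecreasing in $\sigma$ as long as $\log\{(s+r)/(s-r)\}\le2sr/\sigma^2$. This holds for $\sigma\le1$, because
$$\log\frac{s+r}{s-r}=\int_0^r\frac{2s\,du}{s^2-u^2}\le\frac{2sr}{s^2-t}\le2sr .$$

*Cases (b) and (c).* By monotonicity, we may assume $\nu=\operatorname{tr}\Sigma$. By continuity, we may assume that $\Sigma$ is nonsingular. Diagonalizing $\Sigma$ gives a form $Q$ with largest weight $\lambda_1\le1$ and mean $s^2+\nu$. We deform $Q$ into $L_\nu(s^2)$, keeping $s$ and $\nu$ fixed and never decreasing $F(t)$.

*Step 1.* For each $j\ge2$, transfer $\delta_j^2$ continuously to $\delta_1^2$. By (S1) and (S2), the derivative of $F(t)$ is $2(\lambda_1-\lambda_j)f'_{\lambda_1\lambda_j}(t)$. For any $0<\mu\le\lambda_1$, Lemma S2(a) applied to $Q+\lambda_1R+\mu R'$ gives
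$$f'_{\lambda_1\mu}(t)\ge0,\qquad\text{since}\quad t\le s^2+\nu-2\le s^2+\nu+2\mu-2\lambda_1 .\tag{S6}$$
The derivative is therefore nonnegative. We may now assume that only $\delta_1$ is nonzero.

*Step 2.* Increase $\lambda_1$ and decrease another weight $\lambda_j$ at the same rate, discarding any weight that reaches zero. The derivative of $F(t)$ is
$$2(\lambda_1-\lambda_j)f'_{\lambda_1\lambda_j}(t)+2s^2f'_{\lambda_1\lambda_1}(t),$$
which is nonnegative by (S6). Since $\nu\ge1$, we can continue until $\lambda_1=1$. If $k=2$, we have reached $L_\nu(s^2)$, which proves case (b).

*Step 3.* Suppose that at least two weights lie in $(0,1)$. Let $\lambda$ be the largest of them and $\mu$ another. Increase $\lambda$ and decrease $\mu$ until $\lambda=1$ or $\mu=0$. The derivative of $F(t)$ is $2(\lambda-\mu)f'_{\lambda\mu}(t)$.

If some weight other than $\lambda_1$ equals one, Lemma S2(b) gives $f'_{\lambda\mu}(t)\ge0$, because $t\le s^2+\nu-4$.

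Otherwise, $\lambda\ge(\nu-1)/(k-1)\ge1/3$, because $\nu\ge\max(2,k-2)$. The form $Q+\lambda R+\mu R'$ then has three weights equal to $\lambda$, and its mean is at least $s^2+\nu+2/3$. Since $t\le s^2+\nu+2/3-9/2$, Lemma S2(b) again gives $f'_{\lambda\mu}(t)\ge0$.

After finitely many such moves, we reach $L_\nu(s^2)$. This proves case (c).

*Inequality (2).* If at most one eigenvalue of $\Sigma$ is below one, the two sides are equal. Otherwise, let $\mu\le\lambda<1$ be the two smallest eigenvalues. Since $\nu\ge k-1$, we have $1\le\lambda+\mu\le2\nu/k$.

Increase $\lambda$ to one, keeping $\lambda+\mu$ fixed. Along the way, $Q+\lambda R+\mu R'$ has $k+4$ weights and mean at most $\nu(k+4)/k$. Lemma S2(c) gives $f'_{\lambda\mu}(t)\le0$ for $t\ge\nu(k+2)/k$. Thus $1-F(t)$ does not decrease. Repeating this move leads to $L_\nu(0)$. ∎

### S2.3 Proof of Theorem 3

Let $\nu=\max(k-d,1)$ and $s^2=s^2(t_k,\nu)$. Consider a sequence with $\liminf J\Delta\ge s^2$. Every subsequence has a further subsequence along which either $J\Delta\to\infty$ or $\sqrt JM^{-1/2}x\to\delta$ with $\|\delta\|\ge s$.

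In the first case, the power tends to one. In the second, Theorem 1 shows that its limit inferior is at least $\Pr\{\|\delta+\Sigma^{1/2}G\|^2>t_k\}$. By Lemma S3, Theorem 2(a) applies if $\nu=1$, and Theorem 2(c) applies if $\nu\ge2$. The probability is therefore at least $1-\beta$.

For sharpness, give all units in cluster $j$ the same vector of $2m$ potential outcomes. Draw these vectors independently from $N(0,S)$, and shift them by a common vector to obtain the desired $x$. By the strong law of large numbers, almost every realization satisfies Condition 1 with $W_a=0$.

It suffices to choose $S$ so that $B$ is an orthogonal projection of rank $k-\nu$. Indeed, for $\delta$ in the kernel of $B$, the limit of $T$ is then $\chi^2_\nu(\|\delta\|^2)$. The power is below $1-\beta$ whenever $\|\delta\|^2<s^2(t_k,\nu)$.

For (a), write $M=\operatorname{diag}(v_a/q_a)$. Let control outcomes be zero and treated outcomes be $\sqrt{v_a}\,g_j$, with $g_j$ standard normal. Then $B=uu^\top$ with $u_a=\sqrt{q_a}$, and $u$ is a unit vector.

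For (b), let $V_0$ be the common value of the $V_a$. Under mechanism $a$, take the pair of outcomes to be $V_0^{1/2}O_ag_j$, where $g_j$ is standard normal in $\mathbb R^2$ and $O_a$ is orthogonal. Then $B=KOO^\top K^\top$, where $K=M^{-1/2}CV^{1/2}$ and $O$ stacks the blocks $\sqrt{q_a}O_a$. The matrix $K$ has orthonormal rows, and $O$ has orthonormal columns. The kernel of $K$ consists of the vectors with blocks $\sqrt{q_a}\,y$ for $y\in\mathbb R^2$.

If $m\ge3$, the condition $\max_aq_a\le1/2$ means that the $q_a$ are the side lengths of a possibly degenerate planar polygon. Hence there are rotations with $\sum_aq_aO_a=0$. The columns of $O$ are then orthogonal to the kernel of $K$, so $B$ is a projection of rank two.

If $m=2$, then $q_1=q_2=1/2$. Take $O_1=I_2$ and $O_2=\operatorname{diag}(1,-1)$. One column of $O$ lies in the kernel of $K$ and the other is orthogonal to it, so $B$ is a projection of rank one. ∎

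### S2.4 Proof of Theorem 4

We have $\widehat\sigma_j^2(z)/n_{jz}\le n_{jz}^{-1}\sum_iY_{ij}^2\mathbf 1(Z_{ij}=z)$. Condition 1(c) therefore gives $J^{-2}\sum_j\mathbb E(\omega_j^2\mid A_j=a)\to0$. Conditioning on the second-stage draws as in Section S2.1 shows that $\operatorname{var}(\widehat w_a)\to0$. Also, $\widehat v_a\to v_a$ in probability. Hence $\widehat\nu\to\bar\nu$ and, by continuity, $t_{\widehat\nu}\to t_{\bar\nu}$ in probability.

We next show that $t_\nu\ge\nu(m+2)/m$. For $\nu\ge2$, this follows from Lemma S3. Otherwise $m=2$, and (2) with $\Sigma=(\nu/2)I_2$ gives
$$\Pr\{L_\nu(0)>2\nu\}\ge\Pr(\chi^2_2>4)=e^{-2}>\alpha .$$
Since $t_{\bar\nu}\ge t_\nu$, Theorem 1 and (2) bound the limiting size by $\Pr\{L_\nu(0)>t_{\bar\nu}\}\le\alpha$.

The power statement follows as in Section S2.3 with $t=t_{\bar\nu}$. We use Theorem 2(b) if $m=2$ and Theorem 2(c) if $m\ge3$.

Finally, suppose that $B$ has rank at most one. Then $T$ converges to $L_\nu(\|\delta\|^2)$ whenever $B\delta=0$, which gives both sharpness statements. ∎

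### S2.5 Proof of Theorem 5

**Upper bounds.** In (a), $\bar\nu=\nu=m-1$, so Theorem 4 gives the constant $s^2_{m-1}$. In (b), it gives $s_\nu^2$, and we must show that $s_\nu^2\le s_m^2$ for $\nu\in[m-1,m)$.

Let $h_l$ be the density of $L_\nu(0)$ plus $l$ independent $\chi^2_2$ variables. The density of $L_\nu(s^2)$ is a Poisson mixture of the $h_l$. By (S1) and Lemma S1, $h_{l-1}/h_l=1+2h_l'/h_l$ is nonincreasing. Thus the likelihood ratio of $L_\nu(s^2)$ to $L_\nu(0)$ is nondecreasing. Rejecting above $t_\nu$ is therefore most powerful among level-$\alpha$ tests based on this variable.

Let $\lambda=\nu-m+1$. The function
$$\Big(\frac{1+2\lambda z}{1+2z}\Big)^{1/2}=\exp\Big\{-\int_0^\infty(1-e^{-zy})\frac{e^{-y/2}-e^{-y/(2\lambda)}}{2y}\,dy\Big\}$$
is the Laplace transform of a nonnegative variable, where $e^{-y/(2\lambda)}$ is read as zero if $\lambda=0$. Adding an independent copy of this variable turns $L_\nu(s^2)$ into $\chi^2_m(s^2)$ for every $s$. So the $\chi^2_m$ test is a randomized test based on $L_\nu$, and its power cannot be greater. This gives $s_\nu^2\le s_m^2$.

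**Random populations.** For the lower bounds, we draw baseline potential outcomes $Y^\circ_{ij}(z,a)$ from three models. All variables denoted by $g$ are independent standard normal, and $\rho\in\{0,1\}$.

- *Model I.* $Y^\circ_{ij}(1,a)=\sqrt{v_a}\,g_j$ and $Y^\circ_{ij}(0,a)=0$.
- *Model II.* $Y^\circ_{ij}(1,a)=\sigma_ag_{ij}$ and $Y^\circ_{ij}(0,a)=\sigma_a\{\rho g_{ij}+(1-\rho)g'_{ij}\}$, where $\sigma_a^2=np_a(1-p_a)v_a$.
- *Model III.* The pair $(Y^\circ_{ij}(1,a),Y^\circ_{ij}(0,a))^\top$ equals $V_0^{1/2}(g_j,g_j')^\top$, except that for $a=1$ we replace $g_j'$ by $\rho g_j'+(1-\rho)g_j''$.

Models I and II concern direct effects, the latter in the design of part (b). Model III concerns spillover effects with $V_a=V_0$.

Let $M_J$ be $M$ with $J_a/J$ in place of $q_a$. Given $\delta$, put $x=(M_J/J)^{1/2}\delta$. Add to each $Y^\circ_{ij}(z,a)$ the $(z,a)$ entry of
$$\xi+C^\top(CC^\top)^{-1}(x-C\overline Y^\circ),$$
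where $\xi$ is an independent standard normal vector on the kernel of $C$. Then $C\overline Y=x$ exactly and $J\Delta\to\|\delta\|^2$. Condition 1 holds almost surely, with the prescribed $M$. By Fatou's lemma, guarantees on size and power along these sequences also hold after averaging over the random population.

Let $X=(M_J/J)^{-1/2}C\widehat Y$. By exchangeability, $X$ has the same normal distribution given any assignment. We have $\operatorname{cov}(C\widehat Y^\circ)=M_J/J$, and the mean of $\widehat Y^\circ$ given the population is $\overline Y^\circ$. Hence
$$\operatorname{cov}(C\widehat Y)=M_J/J-\operatorname{cov}(C\overline Y^\circ).$$
The last matrix has rank at most one in each model. Therefore $X\sim N(\delta,I_k-u_Ju_J^\top)$ with $u_J\to u$. Direct calculation gives $\|u_J\|=1$ in Model I, and
$$\|u\|^2=2(1-\rho)\sum_aq_ap_a(1-p_a)\ \text{ in Model II},\qquad \|u\|^2=2(1-\rho)q_1(1-q_1)\ \text{ in Model III}.$$

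**Reduction to $X$.** The data are a function of the assignment, the residuals $Y_{ij}-\widehat Y(Z_{ij},A_j)$, the vector $X$, and $\xi+P\widehat Y^\circ$, where $P$ projects on the kernel of $C$. Replacing this last vector by $\xi$ changes the joint distribution by at most $\mathbb E\|\widehat Y^\circ\|=o(1)$ in total variation.

Condition on the assignment. Each entry of $(\widehat Y^\circ,\overline Y^\circ)$ has the same covariance with all observed $Y_{ij}^\circ$ in a given group $(z,a)$. The residuals are therefore uncorrelated with $(\widehat Y^\circ,\overline Y^\circ)$ and, by joint normality, independent of it. Their distribution does not depend on $\delta$ or $\rho$.

It follows that $X$ is independent of the assignment, the residuals, and $\xi$. Averaging a test $\phi_J$ over these three objects gives a function $\psi_J:\mathbb R^k\to[0,1]$, not depending on $\delta$ or $\rho$, such that uniformly in $\delta$
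$$\mathbb E\phi_J=\mathbb E\psi_J(X)+o(1).\tag{S7}$$

We also use a standard consequence of the Neyman–Pearson lemma. Suppose that we observe $N(\delta,I_l)$ and test $\delta=0$ against $\delta$ uniform on the sphere of radius $s>0$. The likelihood ratio is strictly increasing in the norm of the observation. So the $\chi^2_l$ test is the most powerful test, uniquely up to null sets, and its power is continuous in the level.

**Lower bounds in (a) and (b).** Model I has $\bar w_a=0$. Draw $\delta$ uniformly from the sphere of radius $s$ orthogonal to $u_J$. Under both this alternative and the null, $X$ is an $(m-1)$-dimensional normal vector with identity covariance. By (S7), attainability of $s^2$ implies
$$\Pr\{\chi^2_{m-1}(s^2)>t_{m-1}\}\ge1-\beta ,$$
that is, $s^2\ge s^2_{m-1}$.

Model II with $\rho=1$ has constant direct effects, so $\bar w_a=w_a$. It also has $u_J=0$. The same argument in dimension $m$ gives $s^2\ge s_m^2$.

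**Part (c).** Suppose that $s_k^2$ is attainable. Use Model II for direct effects and Model III for spillover effects. Pass to a subsequence along which $\psi_J$ converges weakly-$*$ in $L^\infty(\mathbb R^k)$ to some $\psi$.

Since $\|u\|^2\le1/2$, the density of $X$ converges in $L^1$ to that of $N(\delta,I_k-uu^\top)$. By (S7), $\mathbb E\phi_J$ converges to the expectation of $\psi$ under this distribution, for every $\delta$ and $\rho$.

Take $\rho=1$, so that $u=0$. Then $\psi$ has level $\alpha$ and has power at least $1-\beta$ on the sphere $\|\delta\|^2=s_k^2$. The $\chi^2_k$ test has power exactly $1-\beta$ there. By uniqueness, $\psi(y)=\mathbf 1(\|y\|^2>t_k)$ almost everywhere.

Now take $\rho=0$, so that $u\ne0$, and choose $\delta\perp u$ with $\|\delta\|^2=s_k^2$. The limiting power is
$$\Pr\{L_{k-\|u\|^2}(s_k^2)>t_k\}<\Pr\{\chi^2_k(s_k^2)>t_k\}=1-\beta .$$
This contradicts attainability. ∎
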